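\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{New bounds for monochromatic subgraphs of small diameter and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
Let $L_r(k)$ be the least integer $D$ such that every $k$-edge-coloring of $K_{r^k+1}$ has a monochromatic subgraph of diameter at most $D$ and chromatic number greater than $r$. The problem of estimating $L_r(k)$ goes back to a question of Alon, and for $r=2$ it is the Erd\H{o}s--Graham problem on short odd cycles. Luo and Xu recently proved
\[
2^{\Omega(\sqrt{\log k})}\le L_r(k)\le O\bigl(k^{3/2}r^{k/2}\log r\bigr),
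\]
which leaves open whether $L_r(k)$ grows with $r$ when $k$ is fixed. We settle this for every $k$: the function is bounded for $k\le3$, and at least $\lfloor r/4\rfloor$ for $k\ge4$. In the first unbounded case we determine its order,
\[
L_r(4)=\Theta(r).
\]
For complete graphs on $(1+\delta)r^k$ vertices, Luo and Xu bounded the diameter by $O(k^{3/2}\delta^{-1/2}\log r)$. We show that the exponent $1/2$ cannot be replaced by any smaller absolute constant.
\end{quote}

\section{Introduction}

A union of $k$ graphs of chromatic number at most $r$ is $r^k$-colorable. Hence every $k$-edge-coloring of $K_{r^k+1}$ has a monochromatic subgraph of chromatic number greater than $r$. For $r\ge2$, let $L_r(k)$ be the least integer $D$ such that this subgraph can always be chosen with diameter at most $D$.

For $r=2$, this asks for the length of the shortest monochromatic odd cycle that is forced in $K_{2^k+1}$, a problem of Erd\H{o}s and Graham~\cite{EG}. Day and Johnson~\cite{DJ} showed that $L_2(k)\ge2^{\Omega(\sqrt{\log k})}$. Gir\~ao and Hunter~\cite{GH} gave the first nontrivial upper bound. Janzer and Yip~\cite{JY} then used the Lov\'asz theta function to prove $L_2(k)=O(k^{3/2}2^{k/2})$.

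Alon asked what happens for larger $r$; see~\cite{LX}. Luo and Xu~\cite{LX} posed the problem of determining $L_r(k)$ and extended both bounds.

\begin{theorem}[Luo and Xu~\cite{LX}]\label{thm:LX1}
For all $r\ge2$ and $k\ge1$,
\[
2^{\Omega(\sqrt{\log k})}\le L_r(k)\le O\bigl(k^{3/2}r^{k/2}\log r\bigr).
\]
\end{theorem}

Their upper bound comes from a statement about larger complete graphs. For $0<\delta\le1$, define $L_r(k,\delta)$ in the same way as $L_r(k)$, but for the complete graph on $\lceil(1+\delta)r^k\rceil$ vertices. Thus $L_r(k)=L_r(k,r^{-k})$.

\begin{theorem}[Luo and Xu~\cite{LX}]\label{thm:LX2}
For all $r\ge2$, $k\ge1$ and $0<\delta\le1$,
\[
L_r(k,\delta)=O\bigl(k^{3/2}\delta^{-1/2}\log r\bigr).
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:LX1} does not involve $r$. It therefore does not decide whether the diameter can be bounded in terms of the number of edge colors alone. Luo and Xu suggested that better constructions might be easier to find for larger $r$. They also noted that the method of Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om~\cite{ACJMR} improves Theorem~\ref{thm:LX2} when $\delta$ is relatively large. We study the regime in which $k$ is fixed, $r$ is large and $\delta$ is small.

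Our first result shows that four colors already allow the diameter to grow with $r$.

\begin{theorem}\label{thm:lower}
For all $r\ge2$ and $k\ge4$, we have $L_r(k)\ge\lfloor r/4\rfloor$.
\end{theorem}

The condition $k\ge4$ is necessary, and for $k=4$ the bound is sharp up to a constant factor.

\begin{theorem}\label{thm:upper}
For all $r\ge2$,
\[
L_r(2)\le3,\qquad L_r(3)\le462,\qquad L_r(4)\le480(r+231).
\]
\end{theorem}

Since $L_r(1)=1$, it follows that $\sup_r L_r(k)$ is finite if and only if $k\le3$, and that $L_r(4)=\Theta(r)$. The construction for Theorem~\ref{thm:lower} also applies to larger complete graphs.

\begin{theorem}\label{thm:delta}
For all $k\ge4$, $0<\delta\le1$ and $r\ge k\delta^{-2}$,
\[
L_r(k,\delta)\ge 2^{-k}k^{-1/2}\,\delta^{-(k-3)/(2k-5)}.
\]
\end{theorem}

The exponent $(k-3)/(2k-5)$ tends to $1/2$ as $k\to\infty$. So no smaller absolute constant can replace the exponent $1/2$ in Theorem~\ref{thm:LX2}.

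The lower bounds start, as in~\cite{DJ,LX}, from a product set with one extra vertex. We make room for that vertex by shifting the labels of one color along a long sequence of vertices. The old labeling fails only at the beginning of the sequence, and the shifted labeling fails only at its end. Hence one of the two is proper on each subgraph of small diameter. The sequence has to use each label many times, so it must travel through the other coordinates of the product. It changes one coordinate at a time, inside a long \emph{corridor} of the corresponding color. Two labels are exchanged between the ends of a corridor, and no subgraph of small diameter can detect the exchange. The route must be a long induced path of axis-parallel lines. Such paths exist once three further coordinates are available, which accounts for the four colors.

For the upper bounds we grow balls, in all colors at once, around a set of bounded size. The set is chosen so that any two vertices are close to it in a common color. With at most four colors, this leaves a color in which the relevant components far from the set have diameter less than $2r$. That color can then be removed at the cost of a factor $r$ in the number of vertices.

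Section~\ref{sec:prelim} contains the elementary lemmas and the paths of lines. In Section~\ref{sec:key} we state a general covering theorem, deduce Theorems~\ref{thm:lower} and~\ref{thm:delta} from it, and then prove it. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:compare} sets the new bounds beside the earlier ones and records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary facts}

We write $[n]=\{1,\ldots,n\}$. In an edge-colored complete graph, $G_c$ is the spanning subgraph formed by the edges of color $c$. Vertices in different components are at distance $\infty$, and the diameter of a subgraph is measured inside that subgraph.

Call a graph \emph{$(r,D)$-colorable} if each of its subgraphs of diameter at most $D$ is $r$-colorable. This property passes to subgraphs. We may therefore work with coverings of $K_n$ by $k$ graphs that are allowed to share edges: assigning each edge to one graph containing it gives an edge-coloring. In particular,
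\begin{equation}\label{eq:equiv}
L_r(k)>D\iff\text{some $K_n$ with $n>r^k$ is a union of $k$ $(r,D)$-colorable graphs}.
\end{equation}
The same holds for $L_r(k,\delta)$, with the condition $n\ge(1+\delta)r^k$.

The first two lemmas are standard.

\begin{lemma}\label{lem:cover}
Suppose that $V(G)$ is the union of $t$ sets, each inducing a subgraph of diameter at most $d$. Then every component of $G$ has diameter less than $t(d+1)$.
\end{lemma}

\begin{proof}
A shortest path contains at most $d+1$ vertices of each set, because the first and the last of them are at distance at most $d$.
\end{proof}

\begin{lemma}\label{lem:complement}
Every graph has diameter at most $2$ or has a complement of diameter at most $3$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are at distance at least $3$. In the complement, $xy$ is an edge and every other vertex is adjacent to $x$ or to $y$.
\end{proof}

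The next lemma lets us use a different number of labels for each color and equalize them afterwards.

\begin{lemma}\label{lem:blowup}
Let $K_n=G_1\cup\cdots\cup G_k$, where $G_c$ is $(r_c,D)$-colorable. Let $r$ be a positive common multiple of $r_1,\ldots,r_k$. Then the complete graph on $nr^k/(r_1\cdots r_k)$ vertices is a union of $k$ $(r,D)$-colorable graphs.
\end{lemma}

\begin{proof}
The vertices are the pairs $(x,a)$ with $x\in V(K_n)$ and $a\in\prod_c[r/r_c]$. Join $(x,a)$ and $(y,b)$ in $G'_c$ if $xy\in E(G_c)$, or if $x=y$ and $a_c\ne b_c$. These graphs cover all pairs. A subgraph of $G'_c$ of diameter at most $D$ projects onto a subgraph of $G_c$ of diameter at most $D$. If $\varphi$ is a proper $r_c$-coloring of the projection, then $(x,a)\mapsto(\varphi(x),a_c)$ is a proper $r$-coloring of the subgraph.
\end{proof}

\subsection{Snakes of lines}

A \emph{grid} is a product $Q=A_1\times\cdots\times A_m$ of finite sets, each of size at least $2$. A \emph{line in direction $c$} is obtained by fixing every coordinate except the $c$th. We mark the free coordinate by $*$. Distinct lines have at most one common point.

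A \emph{snake of length $T$} is a sequence of distinct lines $\lambda_0,\ldots,\lambda_{T-1}$ such that $\lambda_s\cap\lambda_t\ne\varnothing$ if and only if $|s-t|\le1$. This is a variant, for lines, of the snake-in-the-box codes of Kautz~\cite{K}.

\begin{lemma}\label{lem:stair}
For $r\ge2$ and $m\ge3$, the grid $[r]^m$ contains a snake of length $3(r-1)$.
\end{lemma}

\begin{proof}
Fix all coordinates after the third. For $t=1,\ldots,r-1$ in turn, take the lines
\[
(*,t,t),\qquad(t+1,*,t),\qquad(t+1,t+1,*).
\]
Distinct lines in the same direction are disjoint. Two lines in different directions meet exactly when they agree in the one coordinate, among the first three, that is fixed in both. In our list this happens precisely for consecutive lines.
\end{proof}

For Theorem~\ref{thm:delta} we need a snake whose length is much closer to the size of the grid.

\begin{lemma}\label{lem:gray}
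Let $h\ge1$ and $q\ge2$, and let $A$ be a set of size $hq$. The grid $[q]^h\times A\times\{0,1\}$, which has $h+2$ factors, contains a snake of length $4(q^h-1)$.
\end{lemma}

\begin{proof}
Identify $A$ with $[h]\times[q]$. List the points of $[q]^h$ as $g_1,\ldots,g_{q^h}$ so that $g_t$ and $g_{t+1}$ differ in exactly one coordinate $d_t$; the reflected Gray code is such a list. Let $\ell_t$ be the line of $[q]^h$ through $g_t$ and $g_{t+1}$, and put $\kappa_t=(d_t,g_t(d_t))\in A$. For $t=1,\ldots,q^h-1$ in turn, take the lines
\[
\Lambda_t^1=(g_t,*,0),\quad
\Lambda_t^2=(g_t,\kappa_t,*),\quad
\Lambda_t^3=\ell_t\times\{\kappa_t\}\times\{1\},\quad
\Lambda_t^4=(g_{t+1},\kappa_t,*).
\]

The symbol $\kappa_t$ and any one point of $\ell_t$ determine $g_t$, and hence $t$. Thus the sets $\ell_t\times\{\kappa_t\}\times\{0,1\}$ are pairwise disjoint. The $t$th of them contains $\Lambda_t^2$, $\Lambda_t^3$ and $\Lambda_t^4$. Among these three lines, $\Lambda_t^3$ meets the other two, and those two are disjoint.

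The lines $\Lambda_t^1$ are pairwise disjoint and miss every $\Lambda_s^3$. Finally, $\Lambda_t^1$ meets $\Lambda_s^2$ exactly when $s=t$, and meets $\Lambda_s^4$ exactly when $s=t-1$. So two lines of the list meet if and only if they are consecutive.
\end{proof}

\section{A key covering statement}\label{sec:key}

Both lower bounds follow from one construction.

\begin{theorem}\label{thm:key}
Let $D\ge1$ and $r_0\ge4D+4$ be integers. Suppose that the grid $Q=A_1\times\cdots\times A_m$ contains a snake of length greater than $D$. Then the complete graph on $r_0|Q|+1$ vertices is a union $G_0\cup G_1\cup\cdots\cup G_m$, where $G_0$ is $(r_0,D)$-colorable and $G_c$ is $(|A_c|,D)$-colorable for each $c\in[m]$.
\end{theorem}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:delta}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $L_r(k)\ge1$, we may assume $r\ge8$. Put $D=\lfloor r/4\rfloor-1$, $r_0=r$ and $Q=[r]^{k-1}$. By Lemma~\ref{lem:stair}, $Q$ has a snake of length $3(r-1)>D$. Theorem~\ref{thm:key} expresses $K_{r^k+1}$ as a union of $k$ $(r,D)$-colorable graphs. By~\eqref{eq:equiv}, $L_r(k)\ge D+1$.
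\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Put $h=k-3$. For an integer $q\ge2$, apply Theorem~\ref{thm:key} to the grid of Lemma~\ref{lem:gray}, with $D=q^h$ and $r_0=8q^h$. The hypotheses hold because $4(q^h-1)>D$ and $r_0\ge4D+4$. We obtain a covering of $K_{P+1}$ by $k$ graphs, where
\[
P=r_0|Q|=16hq^{2h+1}.
\]
The numbers of labels are $8q^h$, $q$ (for $h$ of the graphs), $hq$ and $2$. They all divide $M=8hq^h$. By Lemma~\ref{lem:blowup}, for each positive multiple $r'$ of $M$,
\begin{equation}\label{eq:delta}
K_{(1+1/P)(r')^k}\text{ is a union of $k$ $(r',q^h)$-colorable graphs.}
\end{equation}

Now let $\xi=(64h\delta)^{-1/(2h+1)}$. We show that $L_r(k,\delta)\ge(\xi/2)^h$. This is clear if $\xi<2$. Otherwise take $q=\lfloor\xi\rfloor$, so that $M\le P\le1/(4\delta)$. Let $r'=M\lfloor r/M\rfloor$. As $r\ge k\delta^{-2}$, we have $r'>0$ and $kM/r\le\delta/4$. Hence
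\[
\Bigl(1+\frac1P\Bigr)(r')^k
\ge(1+4\delta)\Bigl(1-\frac{kM}{r}\Bigr)r^k
\ge(1+4\delta)\Bigl(1-\frac\delta4\Bigr)r^k
\ge(1+\delta)r^k.
\]
Since $r'\le r$, statement~\eqref{eq:delta} gives $L_r(k,\delta)>q^h\ge(\xi/2)^h$. Finally,
\[
(\xi/2)^h\ge2^{-h}(64h)^{-1/2}\delta^{-h/(2h+1)}
\ge2^{-k}k^{-1/2}\delta^{-(k-3)/(2k-5)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Let $\lambda_0,\ldots,\lambda_{T-1}$ be a snake in $Q$ with $T>D$. For $1\le s\le T-1$, let $w_s$ be the common point of $\lambda_{s-1}$ and $\lambda_s$. Choose $w_0\in\lambda_0\setminus\{w_1\}$ and $w_T\in\lambda_{T-1}\setminus\{w_{T-1}\}$. The points $w_0,\ldots,w_T$ are distinct, and $\lambda_s$ contains both $w_s$ and $w_{s+1}$. The only line of the snake through $w_0$ is $\lambda_0$, and the only one through $w_T$ is $\lambda_{T-1}$.

\medskip
\noindent\textbf{The vertices.}
Let $A_0=\{0,1,\ldots,r_0-1\}$ and $V=Q\times A_0$. The vertex $(w,u)\in V$ has \emph{position} $w$ and \emph{row} $u$. Add one more vertex $z$, with position $w_0$ and row $0$. We write $x(c)$ for the $c$th coordinate of the position of a vertex $x$.

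Put $p=2D+2$, so that $2p\le r_0$. For an integer $t$, let $\overline t\in\{0,\ldots,2p-1\}$ be its residue modulo $2p$. For $0\le s<T$, define the \emph{corridor}
\[
C_s=\bigl\{(w,\overline{sp+a}):w\in\lambda_s,\ 1\le a\le p-1\bigr\}.
\]
Its \emph{direction} is that of $\lambda_s$, and its vertex $(w,\overline{sp+a})$ has \emph{depth} $a$. Two corridors with indices of different parity use disjoint sets of rows. Two corridors with indices of the same parity lie over disjoint lines. Hence the corridors are pairwise disjoint. None of them uses row $0$ or row $p$.

The \emph{shadow} $B(x)\subseteq Q$ of a vertex $x$ is the line $\lambda_s$ if $x\in C_s$. If $x$ lies in no corridor, its shadow consists of its position alone. In particular, $B(z)=\{w_0\}$.

\begin{claim}\label{cl:row}
If $y\in V$ lies in a row used by $C_s$ and $B(y)$ meets $\lambda_s$, then $y\in C_s$.
\end{claim}

\begin{proof}
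If $y$ were in no corridor, its position would lie on $\lambda_s$, and so $y$ would be in $C_s$. Thus $y\in C_t$ for some $t$. The row of $y$ shows that $t\equiv s\pmod2$. Since $\lambda_t$ meets $\lambda_s$, we get $t=s$.
\end{proof}

\medskip
\noindent\textbf{The graphs $G_1,\ldots,G_m$.}
Fix $c\in[m]$. Call a vertex \emph{$c$-fixed} if it lies in no corridor of direction $c$. For a corridor $C_s$ of direction $c$, let $\pi_s$ be the transposition of $A_c$ that exchanges the $c$th coordinates of $w_s$ and $w_{s+1}$. The graph $G_c$ has the following edges $xy$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} Both $x$ and $y$ are $c$-fixed, and $x(c)\ne y(c)$.
\item\label{E2} Both lie in the same corridor of direction $c$, their depths differ by at most $1$, and $x(c)\ne y(c)$.
\item\label{E3} The vertex $x$ has depth $1$ in a corridor of direction $c$, the vertex $y$ is $c$-fixed, and $x(c)\ne y(c)$.
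\item\label{E4} The vertex $x$ has depth $p-1$ in a corridor $C_s$ of direction $c$, the vertex $y$ is $c$-fixed, and $\pi_s(x(c))\ne y(c)$.
\end{enumerate}

\begin{claim}\label{cl:Gc}
The graph $G_c$ is $(|A_c|,D)$-colorable.
\end{claim}

\begin{proof}
Let $H\subseteq G_c$ have diameter at most $D$. If $H$ has no $c$-fixed vertex, all its edges are of type~\ref{E2}, and $x\mapsto x(c)$ is a proper coloring.

Suppose that $H$ has a $c$-fixed vertex. A path of $G_c$ can enter a corridor of direction $c$ only at depth $1$ or at depth $p-1=2D+1$. So the vertices of depth $D+1$ in these corridors are at distance at least $D+1$ from every $c$-fixed vertex, and $H$ contains none of them. Give a vertex $x$ of $H$ the color $\pi_s(x(c))$ if it has depth at least $D+2$ in a corridor $C_s$ of direction $c$, and the color $x(c)$ otherwise. The two ends of an edge of type~\ref{E2} in $H$ are colored by the same rule, so they receive different colors. For the other three types this is immediate from the definition of the edge.
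\end{proof}

\medskip
\noindent\textbf{The graph $G_0$.}
Put $N=Tp$ and
\[
x_t=(w_{\lfloor t/p\rfloor},\overline t)\qquad(0\le t\le N).
\]
These are distinct vertices of $V$. We call $x_0,\ldots,x_{N-1}$ the \emph{shifted} vertices. Define two labelings $\alpha,\beta:V\cup\{z\}\to A_0$. Let $\alpha(x)$ be the row of $x$. Let $\beta(x_t)=\overline{t+1}$ for $0\le t<N$, and let $\beta(x)=\alpha(x)$ if $x$ is not shifted.

Join $x$ and $y$ in $G_0$ if
\[
B(x)\cap B(y)\ne\varnothing,\qquad\alpha(x)\ne\alpha(y),\qquad\beta(x)\ne\beta(y).
\]
Add also the two edges $e=zx_0$ and $e'=x_{N-1}x_N$. The ends of each of these two edges have intersecting shadows as well.

\begin{claim}\label{cl:G0}
The graph $G_0$ is $(r_0,D)$-colorable.
\end{claim}

\begin{proof}
The labeling $\alpha$ is proper on $G_0-e$, and $\beta$ is proper on $G_0-e'$. A subgraph that is not $r_0$-colorable therefore contains both $z$ and $x_N$.

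Along a path from $z$ to $x_N$, consecutive shadows intersect. The first shadow is $\{w_0\}$ and the last is $\{w_T\}$. Delete the one-point shadows from this sequence. What remains is a sequence of lines of the snake in which consecutive lines intersect. It begins with $\lambda_0$ and ends with $\lambda_{T-1}$, so it has at least $T$ terms. Hence $\dist_{G_0}(z,x_N)\ge T+1>D$.
\end{proof}

\medskip
\noindent\textbf{Every pair is covered.}
Let $x$ and $y$ be distinct vertices. Each shadow is a product set. The $c$th factor of $B(x)$ is $\{x(c)\}$ if $x$ is $c$-fixed, and is $A_c$ otherwise. If $B(x)$ and $B(y)$ are disjoint, then their $c$th factors are disjoint for some $c$, and $xy$ is an edge of $G_c$ of type~\ref{E1}.

Assume from now on that $B(x)\cap B(y)\ne\varnothing$ and $xy\notin E(G_0)$. There are two cases.

\medskip
\noindent\textbf{Case 1: $\alpha(x)=\alpha(y)$.}
If neither vertex lies in a corridor, they have the same position and the same row. Then $xy=e$, contrary to the assumption. So we may suppose that $x\in C_s$. By Claim~\ref{cl:row}, $y$ lies in $C_s$ at the same depth. Their positions are distinct points of $\lambda_s$, and hence $xy$ is an edge of type~\ref{E2}.

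\medskip
\noindent\textbf{Case 2: $\alpha(x)\ne\alpha(y)$ and $\beta(x)=\beta(y)$.}
Exactly one of the two vertices is shifted. Say $x=x_t$, where $t=sp+a$ with $0\le s<T$ and $0\le a\le p-1$. Then $y$ lies in row $\overline{t+1}$, the row of $x_{t+1}$. Let $c$ be the direction of $\lambda_s$. Since $B(x)\subseteq\lambda_s$, the shadow $B(y)$ meets $\lambda_s$.

We have $y\ne z$. Indeed, $\overline{t+1}=0$ forces $s$ to be odd, and then $w_0\notin\lambda_s$. We also have $y\ne x_{t+1}$, because $x_{t+1}$ is shifted if $t+1<N$, and $x_tx_{t+1}=e'$ if $t+1=N$. Thus $y\in V$, and its position differs from that of $x_{t+1}$.

Suppose that $a\le p-2$. By Claim~\ref{cl:row}, $y$ lies in $C_s$ at depth $a+1$. Its position is a point of $\lambda_s$ other than $w_s$, so $y(c)\ne x(c)$. If $a\ge1$, then $x$ has depth $a$ in $C_s$, and $xy$ is an edge of type~\ref{E2}. If $a=0$, then $x$ lies in no corridor, and $yx$ is an edge of type~\ref{E3}.

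Suppose that $a=p-1$. Then $y$ lies in row $0$ or row $p$, and so in no corridor. Its position is a point of $\lambda_s$ other than $w_{s+1}$. The $c$th coordinate of $w_{s+1}$ is $\pi_s(x(c))$, so $xy$ is an edge of type~\ref{E4}.

\medskip
Thus $G_0,\ldots,G_m$ cover all pairs among the $r_0|Q|+1$ vertices. Together with Claims~\ref{cl:Gc} and~\ref{cl:G0}, this proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Given an edge-colored complete graph and a vertex set $S$, write
\[
h_c(x)=\dist_{G_c}(x,S),\qquad U(x)=\{c\in[k]:h_c(x)\ge3\}.
\]
The distance to the empty set is $\infty$. Distances in several colors at once were used by Mili\'cevi\'c~\cite{M} to cover complete graphs by monochromatic sets of bounded diameter. The following lemma is a metric analog of the fact that an intersecting family of bounded rank has a bounded kernel~\cite{CK,T}, and its proof follows the set-pair method.

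\begin{lemma}\label{lem:kernel}
Every $k$-edge-colored complete graph has a vertex set $S$ with $|S|\le2k(2^k-1)$ such that
\begin{equation}\label{eq:kernel}
U(x)\cup U(y)\ne[k]\qquad\text{for all vertices $x,y$, possibly equal.}
\end{equation}
\end{lemma}

\begin{proof}
Start with $S=\varnothing$. As long as some pair $x,y$ violates~\eqref{eq:kernel}, record the triple $(x,y,A)$, where $A$ is the current set $U(x)$, and add $x$ and $y$ to $S$. At the moment of recording,
\[
h_c(x)\ge3\quad(c\in A),\qquad h_c(y)\ge3\quad(c\notin A).
\]
In the first step $A=[k]$. In each later step $h_c(y)\le1$ for some $c$, because $S$ is nonempty. So $A$ is never empty.

Suppose that one set $A$ is recorded $k+1$ times, with pairs $(x_1,y_1),\ldots,(x_{k+1},y_{k+1})$ in this order. When the last pair is recorded, $y_1,\ldots,y_k$ lie in $S$ and $x_{k+1}$ does not. None of the edges $x_{k+1}y_i$, $i\in[k]$, has a color in $A$. Hence there are $i<j\le k$ for which $x_{k+1}y_i$ and $x_{k+1}y_j$ have the same color $c\notin A$. This gives $\dist_{G_c}(y_i,y_j)\le2$, although $h_c(y_j)\ge3$ when $y_j$ was recorded, a contradiction.

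The process therefore stops after at most $k(2^k-1)$ steps.
\end{proof}

The next lemma is the only place where we need $k\le4$.

\begin{lemma}\label{lem:choice}
Let $k\in\{3,4\}$ and suppose that~\eqref{eq:kernel} holds. There are a color $c$ and a set $J\subseteq[k]\setminus\{c\}$ with $|J|\le k-3$ such that $U(x)\subseteq J\cup\{c\}$ whenever $c\in U(x)$.
\end{lemma}

\begin{proof}
If some $U(x)$ has $k-1$ elements, the remaining color lies in no set $U(y)$. Take this color and $J=\varnothing$. Otherwise every $U(x)$ has at most $k-2$ elements. For $k=3$, take any $c$ and $J=\varnothing$. For $k=4$, the two-element sets $U(x)$ form a graph on $[4]$ with no two disjoint edges. This graph has at most three edges, so it has a vertex $c$ of degree at most one. Let $J$ be the neighborhood of $c$.
\end{proof}

We can now remove one color. Put $\Delta_3=1$ and $\Delta_4=2r-1$.

\begin{lemma}\label{lem:reduce}
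Let $k\in\{3,4\}$, and let $\rho\ge\max\{L_r(k-1)+2,\ \Delta_k+3\}$ be an integer. Then
\[
L_r(k)\le2k(2^k-1)(2\rho+1).
\]
\end{lemma}

\begin{proof}
Let $D$ be the right-hand side. Consider a $k$-edge-coloring of $K_n$ in which every color graph is $(r,D)$-colorable. We must show that $n\le r^k$. Take $S$ from Lemma~\ref{lem:kernel}, and $c$ and $J$ from Lemma~\ref{lem:choice}.

For each color $b$, the set $W_b=\{x:h_b(x)\le\rho\}$ is a union of $|S|$ balls of radius $\rho$ in $G_b$. By Lemma~\ref{lem:cover}, every component of $G_b[W_b]$ has diameter less than $D$. Thus $G_b[W_b]$ has a proper coloring $f_b:W_b\to[r]$. Let $G_b^+$ be obtained from $G_b$ by adding all pairs $xy$ with
\[
h_b(x)\le2,\qquad h_b(y)\le2,\qquad f_b(x)\ne f_b(y).
\]

\begin{claim}\label{cl:plus}
Each $G_b^+$ is $(r,\rho-2)$-colorable.
\end{claim}

\begin{proof}
Let $H\subseteq G_b^+$ have diameter at most $\rho-2$. If $h_b\ge3$ on $H$, then $H\subseteq G_b$, and $H$ is $r$-colorable. Otherwise $H$ has a vertex with $h_b\le2$. The function $\max\{h_b,2\}$ increases by at most $1$ along any edge of $G_b^+$, so $V(H)\subseteq W_b$. Hence $f_b$ properly colors $H$.
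\end{proof}

Let $I=[k]\setminus(J\cup\{c\})$ and $Y=\{x:h_c(x)\ge3\}$. By the choice of $c$ and $J$, we have $h_b(x)\le2$ for all $x\in Y$ and $b\in I$. Partition $Y$ into \emph{cells} according to the value of $(f_b(x))_{b\in I}$.

\begin{claim}\label{cl:cell}
For each cell $X$, every component of $G_c[X]$ has diameter at most $\Delta_k$.
\end{claim}

\begin{proof}
No edge inside $X$ has a color $b\in I$, since $f_b$ is proper and is constant on $X$. If $J=\varnothing$, then $G_c[X]$ is complete.

Otherwise $k=4$ and $J=\{a\}$, and the graphs $G_c[X]$ and $G_a[X]$ are complementary. If $G_c[X]$ has diameter at most $2$, we are done. If not, $G_a[X]$ has diameter at most $3$ by Lemma~\ref{lem:complement}, and so is $r$-colorable. Then $X$ is a union of at most $r$ cliques of $G_c$, and Lemma~\ref{lem:cover} gives the bound $2r-1$.
\end{proof}

Let $F$ be the spanning subgraph formed by the edges that lie in no $G_b^+$ with $b\ne c$. Clearly $F\subseteq G_c$.

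\begin{claim}\label{cl:F}
The graph $F$ is $r$-colorable.
\end{claim}

\begin{proof}
First consider an edge $xy$ of $F$ with $h_c(x)\ge4$. Both ends lie in $Y$. For each $b\in I$, the pair $xy$ is not an edge of $G_b^+$, so $f_b(x)=f_b(y)$. Thus $x$ and $y$ lie in the same cell.

Now let $K$ be a component of $F$. If $V(K)\subseteq W_c$, then $f_c$ properly colors $K$. Otherwise $K$ has a vertex $x$ with $h_c(x)\ge\rho+1\ge\Delta_k+4$. Let $X$ be its cell, and let $K'$ be its component in $G_c[X]$. By Claim~\ref{cl:cell}, every vertex of $K'$ has $h_c\ge4$. By the previous paragraph, no edge of $F$ leaves $V(K')$. Hence $K\subseteq K'$. The graph $K'$ has diameter at most $\Delta_k\le D$, so it is $r$-colorable.
\end{proof}

Partition the vertices into at most $r$ independent sets of $F$. The complete graph on each part is covered by the $k-1$ graphs $G_b^+$ with $b\ne c$. Since $\rho-2\ge L_r(k-1)$, Claim~\ref{cl:plus} and~\eqref{eq:equiv} show that each part has at most $r^{k-1}$ vertices. Therefore $n\le r^k$.
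\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In a $2$-edge-coloring of $K_{r^2+1}$, one color graph has diameter at most $3$, by Lemma~\ref{lem:complement}. If it is $r$-colorable, it has an independent set of size $r+1$, which is a clique in the other color. Hence $L_r(2)\le3$.

Lemma~\ref{lem:reduce} with $k=3$ and $\rho=5$ gives $L_r(3)\le42\cdot11=462$. For $k=4$, take $\rho=2r+460$. Then $\rho\ge464$ and $\rho\ge\Delta_4+3$, so
\[
L_r(4)\le120(4r+921)\le480(r+231).\qedhere
\]
\end{proof}

\section{Comparison with the recent bounds}\label{sec:compare}

Fix $k$ and let $r\to\infty$. The table shows the bounds on $L_r(k)$ from Theorem~\ref{thm:LX1}, and those obtained by adding Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\[
\begin{array}{c|c|c}
 & \text{Luo and Xu} & \text{with the present results}\\ \hline
k=3 & \Omega(1)\ \text{and}\ O(r^{3/2}\log r) & \Theta(1)\\
k=4 & \Omega(1)\ \text{and}\ O(r^{2}\log r) & \Theta(r)\\
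k\ge5 & \Omega(1)\ \text{and}\ O_k(r^{k/2}\log r) & \Omega(r)\ \text{and}\ O_k(r^{k/2}\log r)
\end{array}
\]
In particular, $L_r(k)=r^{\Theta_k(1)}$ for every fixed $k\ge4$.

For larger complete graphs, fix $k\ge4$, take $r=\lceil k\delta^{-2}\rceil$ and let $\delta\to0$. Theorems~\ref{thm:LX2} and~\ref{thm:delta} give
\[
\Omega_k\Bigl(\delta^{-\frac12+\frac1{4k-10}}\Bigr)\le L_r(k,\delta)\le O_k\Bigl(\delta^{-1/2}\log\frac1\delta\Bigr).
\]
The gap becomes polylogarithmic if $k$ is allowed to grow. Take $q=2$ in~\eqref{eq:delta}, with $k=h+3$, $r=8h2^h$ and $\delta=1/(32h4^h)$. Then
\[
L_r(k,\delta)>2^h=(32h\delta)^{-1/2},
\]
so for these parameters Theorem~\ref{thm:LX2} is sharp up to a factor $O(\log^3(1/\delta))$.

Two questions are not settled here. For fixed $k\ge5$, we do not know whether $L_r(k)=O_k(r)$. The construction cannot give more, since each corridor uses $2D+1$ different rows, while our upper bound depends on Lemma~\ref{lem:choice}. Our results also do not improve the known bounds for fixed $r$ and growing $k$, the regime of the original Erd\H{o}s--Graham problem.

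\begin{thebibliography}{10}

\bibitem{ACJMR}
M.~Axenovich, W.~Cames van Batenburg, O.~Janzer, L.~Michel, and M.~Rundstr\"om,
An improved upper bound for the multicolour Ramsey number of odd cycles,
\emph{J. Combin. Theory Ser. B} 179 (2026), 293--298.

\bibitem{CK}
M.~Ca{\l}czy\'nska-Kar{\l}owicz,
Theorem on families of finite sets,
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 12 (1964), 87--89.

\bibitem{DJ}
A.~N.~Day and J.~R.~Johnson,
Multicolour Ramsey numbers of odd cycles,
\emph{J. Combin. Theory Ser. B} 124 (2017), 56--63.

\bibitem{EG}
P.~Erd\H{o}s and R.~L.~Graham,
On partition theorems for finite graphs,
in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 515--527.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter,
Monochromatic odd cycles in edge-coloured complete graphs,
arXiv:2412.07708.

\bibitem{JY}
O.~Janzer and F.~Yip,
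Short monochromatic odd cycles,
arXiv:2506.14910.

\bibitem{K}
W.~H.~Kautz,
Unit-distance error-checking codes,
\emph{IRE Trans. Electron. Comput.} EC-7 (1958), 179--180.

\bibitem{LX}
S.~Luo and Z.~Xu,
Generalized short monochromatic odd cycles,
arXiv:2609.17773.

\bibitem{M}
L.~Mili\'cevi\'c,
Covering complete graphs by monochromatically bounded sets,
\emph{Appl. Anal. Discrete Math.} 13 (2019), 85--110.

\bibitem{T}
Zs.~Tuza,
Critical hypergraphs and intersecting set-pair systems,
\emph{J. Combin. Theory Ser. B} 39 (1985), 134--145.

\end{thebibliography}

\end{document}
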